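# A short proof of Kojima's existence theorems for the Fujita-critical time-fractional heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kojima proved two sufficient conditions, in uniformly local weak Zygmund norms, for the solvability of $\partial_t^\alpha u-\Delta u=|u|^{2/N}u$. The second does not degenerate as $\alpha\to1$. We give one short, self-contained proof of both theorems, including their estimates. The heat semigroup estimate, which is the difficult part of the known proof, is derived from translation invariance and a pointwise bound. One time integral and one contraction in a uniformly local Lebesgue space finish the proof. Our constants are uniform in $\alpha$, which also lets us correct the original statements in the limit $\alpha\to0$.

## 1. Introduction

### 1.1. Setting

Let $N\ge1$, $p=1+2/N$, $F(u)=|u|^{p-1}u$ and $0<\alpha<1$. We consider
$$
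{}^C\partial_t^\alpha u-\Delta u=F(u)\quad\text{in }(0,T)\times\mathbb R^N,\qquad u(0)=\varphi, \tag{1}
$$
where ${}^C\partial_t^\alpha$ is the Caputo derivative. Write $e^{\tau\Delta}f=G_\tau*f$, with $G_\tau(x)=(4\pi\tau)^{-N/2}e^{-|x|^2/4\tau}$.

Let $h_\alpha\ge0$ be the Wright probability density on $(0,\infty)$. We use only its classical moment formula (see [8, 9]):
$$
\int_0^\infty\theta^\delta h_\alpha(\theta)\,d\theta=\frac{\Gamma(1+\delta)}{\Gamma(1+\alpha\delta)}\le2\Gamma(1+\delta)\qquad(\delta>-1). \tag{2}
$$
Put
$$
P(t)=\int_0^\infty h_\alpha(\theta)e^{\theta t^\alpha\Delta}\,d\theta,\qquad 
S(t)=\int_0^\infty\theta h_\alpha(\theta)e^{\theta t^\alpha\Delta}\,d\theta,
$$
$$
Df(t)=\alpha\int_0^t(t-s)^{\alpha-1}S(t-s)f(s)\,ds.
$$
As in [8], a *solution* of (1) is a measurable, almost everywhere finite function with $u=P\varphi+DF(u)$. For the classical equation, $\alpha=1$, we take $h_1(\theta)\,d\theta$ to be the unit mass at $\theta=1$.

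Let
$$
L(s)=\log(e+1/s),\qquad \rho=T^{\alpha/2}.
$$
Call a set $E$ of positive measure *admissible* if it lies in some ball of radius $\rho$. For $1\le q\le\infty$ and $\beta\ge0$, put
$$
\|f\|_{q,\beta}=\sup_{E\text{ admissible}}L(|E|)^{\beta/q}\,\|f\|_{L^q(E)} .
$$
Since $L$ decreases, this is exactly the uniformly local weak Zygmund norm $\|f\|_{q,\beta;\rho}$ of [7, 8]. For $\beta=0$ it is the ordinary uniformly local $L^q$ norm. Throughout,
$$
\gamma\ge0,\qquad M=\|\varphi\|_{1,\gamma},\qquad a_q=\frac N2\Big(1-\frac1q\Big).
$$
Note that $a_1=0$ and $a_p=1/p$.

### 1.2. Known results

For $\alpha=1$, some nonnegative $L^1$ data admit no nonnegative solution, by the necessary condition of Baras and Pierre [1]. Hisa and Ishige [5] identified the optimal singularity using supersolutions. Ioku, Ishige and Kawakami [7] introduced the norms above and proved local existence when $\|\varphi\|_{1,N/2}$ is small.

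For $\alpha<1$, the problem is locally solvable in $L^1$; see for example [4]. Hisa and Kojima [6] proved existence for $\varphi\ge0$ when $\|\varphi\|_{1,0}$ is at most a small multiple of $(1-\alpha)^{N/2}$.

Kojima [8] connected the two cases. His Theorems 1 and 2 assume, respectively,
$$
M\le c\,\alpha^{N/2}(1-\alpha)^{N/2}L(T)^\gamma, \tag{H1}
$$
$$
\gamma=N/2\quad\text{and}\quad M\le c\,\alpha^{N/2}\big(\log(e+2T)\big)^{-N/2}. \tag{H2}
$$
Both conclude that there is a solution on $(0,T)$ with
$$
\|u(t)\|_{1,\gamma}+t^{\alpha/p}L(t)^{\gamma-\beta/p}\|u(t)\|_{p,\beta}\le CM\qquad(0\le\beta<\gamma). \tag{K}
$$
They also bound $\|u(t)-P(t)\varphi\|_{1,\gamma}$; these bounds are given in Section 3.

The proof in [8] is the only one I know. It has three layers.

1. It imports the heat semigroup estimates of [7, Propositions 3.1 and 3.2]. These rest on O'Neil's convolution inequality, weighted Hardy inequalities and Besicovitch's covering lemma.
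2. It extends the uniformly local estimate to times larger than $\rho^2$ by a lattice decomposition of both the kernel and the datum [8, Theorem 3].
3. It runs a fixed point argument in Zygmund spaces for each theorem, followed by separate time integrals for the $\|\cdot\|_{1,\gamma}$ bounds.

### 1.3. What is new

Put $\ell(t)=L(t^\alpha)$ and
$$
\Lambda(t)=A(t)\,\ell(t)^{-2\gamma/N},\qquad 
A(t)=\begin{cases}(1-\alpha)^{-1},&\gamma<N/2,\\[2pt] \min\{(1-\alpha)^{-1},\ \ell(t)\log(e+t)\},&\gamma\ge N/2.\end{cases}
$$
Then $A\ge1$. Since $\ell$ decreases, $\Lambda$ is nondecreasing.

**Theorem.** *Let $\gamma\ge0$, $0<T<\infty$ and $0<\alpha<1$. If $\gamma\ge N/2$, then $\alpha=1$ is also allowed. There is $c=c(N,\gamma)>0$ such that, if*
$$
M\le c\,\Lambda(T)^{-N/2}, \tag{3}
$$
*then (1) has a solution $u$ on $(0,T)$ with the following properties. For all $q\in[1,\infty)$ with $a_q<1$, all $\beta\ge0$ and all $t\in(0,T)$,*
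$$
\|u(t)-P(t)\varphi\|_{q,\beta}\le CM^p\Lambda(t)\,t^{-\alpha a_q}\ell(t)^{\beta/q-\gamma}. \tag{4}
$$
*If moreover $q>1$ or $\beta\ge\gamma$, then*
$$
\|u(t)\|_{q,\beta}\le CM\,t^{-\alpha a_q}\ell(t)^{\beta/q-\gamma}. \tag{5}
$$
*The constant $C$ depends only on $N,\gamma,q,\beta$.*

The main contribution is the proof, which occupies Section 2 and uses no estimate from [7] or [8].

- The first layer is replaced by Lemma 1, which compares $|E|$ with the volume of a ball of radius $\sqrt\tau$.
- The second layer disappears, because $e^{\tau\Delta}$ is a contraction in each of our norms.
- The third layer becomes one time integral and one contraction. The nonlinearity is only ever measured in uniformly local $L^1$.

The statement is also somewhat stronger than Kojima's. The factor $\alpha^{N/2}$ is absent from the smallness condition, every $\beta\ge0$ is allowed, and $\alpha=1$ is included. In particular, it contains the existence assertion of [7, Theorem 1.1] for the Laplacian.

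One point about constants needs care. Those in [8] are written as independent of $\alpha$, but the proof there replaces $L(t^\alpha)$ by $L(t)$. This is uniform only for $\alpha$ bounded away from $0$, which covers the limit $\alpha\to1$ studied in [8]. Section 3 derives Kojima's theorems in that range, and for all $\alpha\in(0,1)$ with explicit powers of $\alpha$. Section 4 shows that the statements are false without these powers.

Two ingredients are borrowed. Treating small scales by a sup bound and large scales by an $L^1$ bound is familiar for Morrey spaces; see for example [3, proof of Lemma 2.1]. Contraction in a time-weighted Lebesgue norm is the classical method of Kato and Weissler, and our space $X$ below is, up to an equivalent norm, the simplest member of the family used in [8].

## 2. Proof of the Theorem

Constants $C$ depend only on $N,\gamma,q,\beta$.

We need two facts about $L$. For $0<\theta\le1$ we have $1\le L(s)\le L(\theta s)\le L(s)+\log(1/\theta)$. Hence, for $\lambda\ge0$ and $\varepsilon>0$,
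$$
L(\theta s)^\lambda\le C_{\lambda,\varepsilon}\,\theta^{-\varepsilon}L(s)^\lambda\qquad(0<\theta\le1,\ s>0). \tag{6}
$$
For $0<\delta\le1$ and $x>0$ we have $(e+x)^\delta\le e+x^\delta\le(e+x)^2$. Hence
$$
\delta L(s)\le L(s^\delta)\le2L(s). \tag{7}
$$

The norm $\|\cdot\|_{q,\beta}$ is translation invariant. As a supremum of multiples of $L^q$ seminorms, it satisfies Minkowski's integral inequality. Since $G_\tau$ is a probability density,
$$
\|e^{\tau\Delta}f\|_{q,\beta}\le\|f\|_{q,\beta}\qquad(\tau>0). \tag{8}
$$

For given $q$ and $\beta$, write
$$
w(\tau)=\tau^{-a_q}L(\tau)^{\beta/q}.
$$

**Lemma 1.** *Let $1\le q\le\infty$ and $\beta,\gamma\ge0$, with $\beta\ge\gamma$ if $q=1$. Then*
$$
\|e^{\tau\Delta}f\|_{q,\beta}\le C\,w(\tau)L(\tau)^{-\gamma}\|f\|_{1,\gamma}\qquad(0<\tau\le\rho^2).
$$

*Proof.* Assume $\|f\|_{1,\gamma}=1$. Put
$$
g=e^{\tau\Delta}|f|,\qquad B=B(0,\sqrt\tau),\qquad v=|B|,\qquad H=v^{-1}L(v)^{-\gamma}.
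$$
By (6) and (7), $L(v)$ is comparable to $L(\tau)$.

By the definition of the norm, the mean of $|f|$ over any translate of $B$ is at most $H$. For $y\in B$ we have $|x-y|^2\le2|x|^2+2\tau$, so $G_\tau(x)\le CG_{2\tau}(x-y)$. Averaging in $y$ gives $G_\tau\le C\,G_{2\tau}*(v^{-1}\chi_B)$. Together with (8), this yields
$$
g\le CH,\qquad\qquad \int_Eg\le L(|E|)^{-\gamma}\quad\text{for admissible }E. \tag{9}
$$
The first bound is the case $q=\infty$. For $q<\infty$ it suffices to show, for admissible $E$, that
$$
L(|E|)^\beta\int_Eg^q\le C\,L(v)^\beta\,vH^q. \tag{10}
$$

If $|E|\le v$, the left side is at most $CH^q|E|L(|E|)^\beta$. Then (10) follows from (6) with $\theta=|E|/v$ and $\varepsilon=1$.

If $|E|>v$ and $q=1$, the left side is at most $L(|E|)^{\beta-\gamma}\le L(v)^{\beta-\gamma}=L(v)^\beta vH$.

If $|E|>v$ and $q>1$, let $g^*$ be the decreasing rearrangement of $g\chi_E$. For $s\le|E|$, the integral $\int_0^sg^*$ is the supremum of $\int_{E'}g$ over $E'\subset E$ with $|E'|=s$ [2, Chapter 2]. So (9) gives $sg^*(s)\le L(s)^{-\gamma}$, and
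$$
\int_Eg^q=\int_0^{|E|}(g^*)^q\,ds\le CvH^q+\int_v^\infty s^{-q}L(s)^{-q\gamma}\,ds\le CvH^q .
$$
The last step uses (6) in the form $L(s)^{-q\gamma}\le C(s/v)^{(q-1)/2}L(v)^{-q\gamma}$ for $s\ge v$. Since $L(|E|)\le L(v)$, we obtain (10). ∎

From now on assume $a_q<1$, and put $b=(1+a_q)/2\in(a_q,1)$. By (6),
$$
w(\theta\tau)\le C\theta^{-b}w(\tau)\qquad(0<\theta\le1). \tag{11}
$$

**Lemma 2.** *Let $q,\beta,\gamma$ be as in Lemma 1, with $a_q<1$. For $0<t<T$,*
$$
\|P(t)f\|_{q,\beta}+\|S(t)f\|_{q,\beta}\le C\,w(t^\alpha)\,\ell(t)^{-\gamma}\|f\|_{1,\gamma}.
$$

*Proof.* Let $\tau=t^\alpha\le\rho^2$. For every $\theta>0$,
$$
\|e^{\theta\tau\Delta}f\|_{q,\beta}\le C(1+\theta^{-b})\,w(\tau)L(\tau)^{-\gamma}\|f\|_{1,\gamma}.
$$
For $\theta\le1$ this follows from Lemma 1, (11) and $L(\theta\tau)\ge L(\tau)$. For $\theta>1$ it follows from the case $\theta=1$ and (8), since $e^{\theta\tau\Delta}=e^{(\theta-1)\tau\Delta}e^{\tau\Delta}$. Now integrate against $(1+\theta)h_\alpha(\theta)\,d\theta$ and use (2). ∎

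**Lemma 3.** *Let $a_q<1$ and $\beta\ge0$. Suppose that*
$$
\|f(s)\|_{1,0}\le m(s):=s^{-\alpha}\ell(s)^{-p\gamma}\qquad(0<s<T).
$$
*Then*
$$
\|Df(t)\|_{q,\beta}\le C\Lambda(t)\,w(t^\alpha)\,\ell(t)^{-\gamma}\qquad(0<t<T).
$$

*Proof.* Put $k(t)=\alpha t^{\alpha-1}w(t^\alpha)$ and $\nu=p\gamma$. Lemma 2, with $0$ in place of $\gamma$, gives
$$
\|Df(t)\|_{q,\beta}\le C\int_0^tk(t-s)m(s)\,ds.
$$
The function $k$ is nonincreasing, and (11) gives
$$
k(t/2)\le Ct^{\alpha-1}w(t^\alpha),\qquad \int_0^tk(s)\,ds=\int_0^{t^\alpha}w(\tau)\,d\tau\le Ct^\alpha w(t^\alpha).
$$
Also $m(s)\le2t^{-\alpha}\ell(t)^{-\nu}$ for $t/2<s<t$. Splitting the integral at $t/2$, we get
$$
\|Df(t)\|_{q,\beta}\le Cw(t^\alpha)\big(J(t)+\ell(t)^{-\nu}\big),\qquad J(t):=t^{\alpha-1}\int_0^ts^{-\alpha}\ell(s)^{-\nu}\,ds .
$$
Since $A\ge1$ and $A\ell^{-\nu}=\Lambda\ell^{-\gamma}$, it remains to show that $J\le CA\ell^{-\nu}$.

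Because $\ell$ decreases,
$$
J(t)\le(1-\alpha)^{-1}\ell(t)^{-\nu}.
$$
This suffices if $\gamma<N/2$, and also if $\alpha\le1/2$.

Otherwise $\nu>1$ and $\alpha>1/2$. Use $(s/t)^{1-\alpha}\le1$, the substitution $\tau=s^\alpha$, and the identity $d\tau/\tau=-dL(\tau)+d\log(1+e\tau)$. They give
$$
J(t)\le2\int_0^{t^\alpha}L(\tau)^{-\nu}\frac{d\tau}\tau
\le\frac{2\,\ell(t)^{1-\nu}}{\nu-1}+2\,\ell(t)^{-\nu}\log(1+et^\alpha)
\le C\,\ell(t)^{1-\nu}\log(e+t).
$$
The two bounds together give $J\le CA\ell^{-\nu}$. ∎

Applied to $|f|$, these lemmas also show that the integrals defining $Pf$ and $Df$ converge absolutely almost everywhere.

**Proof of the Theorem.** Let $X$ be the Banach space of measurable functions on $(0,T)\times\mathbb R^N$ with finite norm
$$
\|u\|_X=\sup_{0<t<T}t^{\alpha/p}\ell(t)^\gamma\|u(t)\|_{p,0}.
$$
Since $a_p=1/p<1$, Lemma 2 gives $\|P\varphi\|_X\le C_0M$. Hölder's inequality on balls gives
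$$
\|F(u(s))-F(\tilde u(s))\|_{1,0}\le p\big(\|u\|_X^{p-1}+\|\tilde u\|_X^{p-1}\big)\|u-\tilde u\|_X\;m(s).
$$
Apply Lemma 3 with $(q,\beta)=(p,0)$. It shows that the map $\Phi(u)=P\varphi+DF(u)$ has Lipschitz constant at most $C_1M^{p-1}\Lambda(T)$ on the ball $\|u\|_X\le2C_0M$.

By (3), this constant is at most $C_1c^{2/N}$, which is at most $1/2$ for small $c=c(N,\gamma)$. Since $\|\Phi(0)\|_X\le C_0M$, the map $\Phi$ sends the ball into itself. It therefore has a fixed point $u$, which solves (1).

This solution satisfies $\|F(u(s))\|_{1,0}\le(2C_0M)^pm(s)$. So Lemma 3 gives (4) for every $q$ and $\beta$ in the statement. Adding Lemma 2 and using $M^{p-1}\Lambda(t)\le c^{2/N}$ gives (5). ∎

## 3. Kojima's statements

**Corollary.** *Let $0<\alpha<1$ and $\mu=\max\{N/2,\gamma\}$. Assume either*
$$
M\le c\,\alpha^{\mu}(1-\alpha)^{N/2}L(T)^\gamma \tag{H1$'$}
$$
*or (H2), with $c=c(N,\gamma)$ small. Then (1) has a solution on $(0,T)$ such that*
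$$
\|u(t)\|_{1,\gamma}+t^{\alpha/p}\big(\alpha L(t)\big)^{\gamma-\beta/p}\|u(t)\|_{p,\beta}\le CM\qquad(0\le\beta\le\gamma). \tag{12}
$$
*Under (H1$'$),*
$$
\|u(t)-P(t)\varphi\|_{1,\gamma}\le C\alpha^{N/2}(1-\alpha)^{N/2}L(T)^\gamma\Big(\frac{L(t)}{L(T)}\Big)^{\gamma(1-p)}. \tag{13}
$$
*Under (H2),*
$$
\|u(t)-P(t)\varphi\|_{1,\gamma}\le C\alpha^{N/2}(1-\alpha)^{-1}\big(\log(e+2T)\big)^{-N/2}L(t)^{\gamma(1-p)}. \tag{14}
$$
*The constants do not depend on $\alpha$, $T$, $t$ or $\varphi$.*

*Proof.* By (7), $\ell\ge\alpha L$, so
$$
\Lambda(t)\le(1-\alpha)^{-1}\big(\alpha L(t)\big)^{-2\gamma/N}. \tag{15}
$$
Thus (H1$'$) implies (3). If $\gamma=N/2$, then $\Lambda(T)\le\log(e+T)$, so (H2) also implies (3).

Estimate (12) follows from (5) for the pairs $(1,\gamma)$ and $(p,\beta)$. By (4) for the pair $(1,\gamma)$ and by (15),
$$
\|u(t)-P(t)\varphi\|_{1,\gamma}\le CM^p(1-\alpha)^{-1}\alpha^{-2\gamma/N}L(t)^{\gamma(1-p)}.
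$$
Insert (H1$'$) or (H2), and use $pN/2=N/2+1$ and $p\mu-2\gamma/N\ge N/2$. This gives (13) and (14). ∎

For $\gamma\le N/2$, condition (H1$'$) is exactly (H1). For every $\gamma$, on any range $\alpha_0\le\alpha<1$ with $\alpha_0>0$, the extra powers of $\alpha$ can be absorbed into the constants. Then (H1$'$) becomes (H1) and (12) becomes (K).

Estimate (14) is exactly the last assertion of [8, Theorem 2]. The last assertion of [8, Theorem 1] is printed as
$$
\lim_{t\searrow0}\|u(t)-P(t)\varphi\|_{1,\gamma}\le C\alpha^{N/2}(1-\alpha)^{N/2}L(T)^\gamma L(t)^{\gamma(1-p)}.
$$
It follows from (13). For $\gamma>0$ the limit is $0$. For $\gamma=0$ the bound holds at every time, and hence for the upper limit. Estimate (13) is the corresponding rate at each fixed time.

**Remark.** The full semigroup estimate [8, Theorem 3] also follows at once, although we did not need it. Let $1\le r\le q\le\infty$ with $r<\infty$, and let $\beta\ge\gamma$ if $q=r$. Jensen's inequality gives $|e^{\sigma\Delta}f|^r\le e^{\sigma\Delta}|f|^r$. Apply Lemma 1 to $|f|^r$, with exponent $q/r$, at time $\sigma=\min\{\tau,\rho^2\}$, and then use (8). For all $\tau>0$ this gives
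$$
\|e^{\tau\Delta}f\|_{q,\beta}\le C\sigma^{-\frac N2(\frac1r-\frac1q)}L(\sigma)^{\frac\beta q-\frac\gamma r}\|f\|_{r,\gamma},
$$
where $C$ now also depends on $r$. The case $r=q=\infty$ is (8).

## 4. The three adjustments are necessary

This section is not used above. The Corollary differs from the formulas printed in [8] in three places: the factor $\alpha$ in (12), the exponent $\mu$ in (H1$'$), and the quotient $L(t)/L(T)$ in (13). None of these has any effect when $\gamma=0$. For $\gamma>0$, constant data show that each is forced.

Let $\gamma>0$, $\alpha<1$ and $\varphi\equiv\kappa>0$. Then $P(t)\varphi=\kappa$. By (6), $M$ is comparable to $\kappa VL(V)^\gamma$, where $V=|B(0,\rho)|$. Let $u$ be any solution that satisfies (K) for $\beta=0$ with some finite constant. By (7), $u\in X$. Inequalities for $u$ below are meant almost everywhere.

We first check that $u\ge0$. Its negative part satisfies $u^-\le D((u^-)^p)$. Let $Y$ be the $X$-norm of $u^-$ restricted to $(0,t_0)$. Lemma 3 gives $Y\le C\Lambda(t_0)\|u\|_X^{p-1}Y$. Since $\Lambda(t_0)\to0$ as $t_0\to0$, we get $Y=0$ for small $t_0$. Hence $y(t)=\|u^-(t)\|_{p,0}$ is bounded on $(0,T)$. By Lemma 2, for some finite $C'$,
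$$
y(t)\le C'\int_0^t(t-s)^{\alpha(1-1/p)-1}y(s)\,ds.
$$
Applying this on successive short intervals gives $y=0$.

It follows that $u\ge\kappa$. Moreover $S(t)1=1/\Gamma(1+\alpha)\ge1$, so for $\lambda>0$,
$$
u\ge\lambda\ \text{ for }t>t_0\quad\Longrightarrow\quad u\ge\kappa+\lambda^p(t-t_0)^\alpha\ \text{ for }t>t_0. \tag{16}
$$

**(a) The factor $\alpha$ in (12).** Take $T=1$ and $\kappa$ as small as we like, so that $M$ is comparable to $\kappa$. For $e^{-2/\alpha}<t<e^{-1/\alpha}$ we have $t^\alpha\ge e^{-2}$ and $L(t)\ge1/\alpha$. Since $u\ge\kappa$, the constant in (K) is at least a fixed multiple of $\alpha^{-(\gamma-\beta/p)}$. This is exactly the dependence in (12).

**(b) The exponent $\mu$ in (H1$'$).** Take $T=e^{-1/\alpha}$ and $\kappa^{2/N}=4e\cdot2^{N/2}$. Then $\rho$ and $M$ do not depend on $\alpha$. Let $t_n=(1-2^{-n})T/2$, so that $(t_{n+1}-t_n)^\alpha\ge2^{-n}/(4e)$. By (16) and induction,
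$$
u\ge2^{nN/2}\kappa\qquad\text{for }t>t_n.
$$
Thus $u=\infty$ for $t>T/2$, and no such solution exists. On the other hand $L(T)\ge1/\alpha$. So if $\gamma>N/2$, these data satisfy (H1) for any fixed $c$ once $\alpha$ is small. The same example rules out every exponent smaller than $\gamma$.

**(c) The quotient in (13).** Fix $\alpha$ and take $\kappa=\varepsilon T^{-\alpha N/2}$. Then $M$ is comparable to $\varepsilon L(T)^\gamma$, so (H1$'$) holds for all $T$ if $\varepsilon$ is small. For $T/2<t<T$, (16) gives $u-\kappa\ge\frac12\varepsilon^{2/N}\kappa$. Hence $\|u(t)-P(t)\varphi\|_{1,\gamma}$ is at least a fixed multiple of $L(T)^\gamma$, which matches (13). Letting $T\to0$ shows that $L(t)/L(T)$ cannot be replaced by $L(t)$ in a bound valid at each time.
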